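\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\shift}{shift}
\DeclareMathOperator{\Load}{Load}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title[Shift embeddability over finitely generated groups]{Dynamical dimension and shift embeddability over finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

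\begin{document}

\begin{abstract}
We prove that an action of a finitely generated group on a compact metric space embeds in a cubical shift if and only if its dimension in the sense of Meyerovitch is less than $+\infty$. No amenability or freeness is assumed. For a group with $r$ generators and an action of dimension at most $D\ge 0$, the shift over $[0,1]^d$ suffices whenever $d>2D+3r$. Actions of free groups show that the coefficient $2$ and the linear dependence on $r$ are both necessary, and that the characterization fails for the free group of infinite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,T)$ be a dynamical system, by which we mean an action of a countable group $\Gamma$ on a compact metric space $(X,\rho)$. We abbreviate $T_\gamma(x)$ to $\gamma x$. Can the points of $X$ be told apart by reading finitely many continuous functions along their orbits? For a function $f$ on $X$ put $f^\Gamma(x)=(f(\gamma x))_{\gamma\in\Gamma}$. The system embeds in the cubical shift $(([0,1]^d)^\Gamma,\shift)$ exactly when $f^\Gamma$ is injective for some $f\in C(X,\R^d)$. It is called \emph{shift embeddable} if this happens for some $d\in\N$.

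For $\Gamma=\Z$, Lindenstrauss and Weiss \cite{LW} showed that mean dimension obstructs embeddings, and Lindenstrauss \cite{Li} and Gutman and Tsukamoto \cite{GT} proved embedding theorems for minimal systems. Dranishnikov and Levin \cite{DL} then found a free system of mean dimension zero which is not shift embeddable. To account for it, Meyerovitch \cite{Mey} introduced the invariant
\[
\dim(X,T)=\sup_{\mathcal U}\ \inf_{\mathcal V\succeq\mathcal U}\ \sup_{\mu\in\Prob(X,T)}\int_X\ord(\mathcal V,x)\,d\mu(x).
\]
Here $\mathcal U$ and its refinement $\mathcal V$ are finite open covers, $\ord(\mathcal V,x)+1$ is the number of members of $\mathcal V$ containing $x$, and $\Prob(X,T)$ is the set of invariant probability measures. If this set is empty, the dimension is $-\infty$.

A system that embeds in the shift over $[0,1]^d$ has $\dim(X,T)\le d$ \cite[Corollary 8.1]{Mey}. Conversely, if $\dim(X,T)<d/2$ then $f^\Gamma$ is an \emph{almost} embedding for generic $f$, meaning an isomorphism with respect to each invariant measure \cite[Theorem 10.1]{Mey}. For distal systems this gives an embedding. The question behind \cite{Mey} is whether such an invariant captures every obstruction to shift embeddability.

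Shi \cite{Shi} has answered it for $\Gamma=\Z$: there $\dim(X,T)<d/2$ implies that $f^\Gamma$ is generically an embedding. For free actions of amenable groups with the uniform Rokhlin property and comparison, the sharp embedding theorem is due to Naryshkin \cite{Na} and its generic form to Gutman and Liu \cite{GL}. Beyond amenable groups, embedding theorems are known for finite-dimensional spaces $X$ \cite{GLM}, and for topologically amenable actions of a class of non-amenable groups \cite{Na}. Our main result applies to every action of every finitely generated group.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a group generated by $r$ elements, let $(X,T)$ be a $\Gamma$-dynamical system, and let $d\in\N$ satisfy
\[
d>2\max\{\dim(X,T),0\}+3r.
\]
Then $(X,T)$ embeds in $(([0,1]^d)^\Gamma,\shift)$.
\end{theorem}

Together with \cite[Corollary 8.1]{Mey} this gives:

\begin{corollary}\label{cor:iff}
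A dynamical system over a finitely generated group is shift embeddable if and only if $\dim(X,T)<+\infty$.
\end{corollary}

One would like to delete the term $3r$, and with it the hypothesis of finite generation. Neither is possible. Write $F_r$ for the free group of rank $r$.

\begin{theorem}\label{thm:lower}
For all integers $r\ge1$ and $k\ge0$ there is an $F_r$-dynamical system with $\dim(X,T)=k$ that does not embed in $(([0,1]^d)^{F_r},\shift)$ for any $d<2k+r$.
\end{theorem}

\begin{corollary}\label{cor:infinite}
There is an $F_\infty$-dynamical system with $\dim(X,T)=0$ that is not shift embeddable.
\end{corollary}

Some comments on these statements:
\begin{enumerate}
\item Let $k\ge0$ be an integer. The least $d$ that works for all systems of dimension at most $k$ over all $r$-generated groups lies between $2k+r$ and $2k+3r+1$. We do not determine its exact value. For $r=1$ it is $2k+1$, by \cite{Shi}.
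\item If $\Gamma$ has $r$ generators, then $d=3r+1$ works for every system with the small boundary property (see \cite[Theorem 5.1]{Mey}). It also works for every system with no invariant measure, a case in which being an almost embedding imposes no condition at all.
\item Dimension is preserved by topological orbit equivalence \cite{Mey}. So among actions of finitely generated groups the same is true of shift embeddability.
\item Theorem \ref{thm:main} has no generic version for any non-amenable group. See Proposition \ref{prop:notgeneric}.
\end{enumerate}

We now describe the contents of the paper and the earlier ideas it draws on. Section \ref{sec:flows} turns a bound on the dimension into a flow along the edges of the Cayley graph. Flows play a similar part in the equidecomposition theorem of Marks and Unger \cite{MU}. In Section \ref{sec:linear} we move linear data along such a flow in many small steps. The rounding errors do not accumulate, and they cost one coordinate per generator however large the flow is. Section \ref{sec:embedding} proves Theorem \ref{thm:main} by a Baire category argument in a restricted class of maps. Two blocks of coordinates are used there in alternation, as in Isbell's embedding theorem for inverse limits \cite{Is}. Section \ref{sec:index} recalls an index for spaces with an involution, a $\Z/2$ version of the Fr\o yshov-type invariants in \cite{Man}. In Section \ref{sec:free} we use it to extract an integer flow from an embedding, and we rule out that flow by the game method of Marks \cite{Mar}. The tripods in that section are borrowed from Lindenstrauss and Tsukamoto \cite{LT}.

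\section{Dimension and flows}\label{sec:flows}

In this section we restate a bound on $\dim(X,T)$ without reference to measures. Until the end of the proof of Theorem \ref{thm:main}, the group $\Gamma$ is generated by $s_1,\ldots,s_r$, and $D=\max\{\dim(X,T),0\}$ is finite.

A \emph{flow} is a continuous function $\phi:X\to\R^r$. We regard $\phi_i(x)$ as an amount sent from $x$ to $s_ix$. For $p=(p^+,p^-)\in\R^r\times\R^r$ let $\dv p=\sum_i(p_i^+-p_i^-)$. For a flow $\phi$ let
\[
\hat\phi(x)=\big((\phi_i(x))_{i=1}^r,(\phi_i(s_i^{-1}x))_{i=1}^r\big),\qquad \dv\phi(x)=\dv\hat\phi(x).
\]
The first lemma is a standard application of duality.

\begin{lemma}\label{lem:HB}
Let $m:X\to\R$ be bounded and upper semicontinuous, and suppose that $\int m\,d\mu<b$ for every $\mu\in\Prob(X,T)$. Then there is a flow $\phi$ with positive coordinates such that $m<b+\dv\phi$ everywhere.
\end{lemma}
\begin{proof}
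The set $O=\{g\in C(X):g>m-b\}$ is open and convex. Suppose that it misses the linear space of all functions $\dv\phi$. By the Hahn--Banach theorem there is a signed measure $\mu$ that vanishes on this space and is strictly positive on $O$. The first property makes $\mu$ invariant. Since $O$ is stable under adding non-negative functions, the second makes $\mu$ a non-zero positive measure, which we normalize. As $m$ is a decreasing limit of continuous functions, we get $\int m\,d\mu\ge b$, a contradiction. So $\dv\phi\in O$ for some $\phi$. Adding a constant to $\phi$ makes it positive and does not change $\dv\phi$.
\end{proof}

Combining this with the general position argument of Menger and N\"obeling, we obtain a sequence of functions in which only the first $b+\dv\phi'(x)$ terms matter at $x$.

\begin{lemma}\label{lem:genpos}
Let $b>2D+1$, $\eta>0$ and $L\in\N$. Let $\phi$ be a flow and let $(y_k)_{k\ge1}$ be a sequence in $C(X)$. Then there are flows $\tilde\phi$ and $\phi'$, a sequence $(y'_k)_{k\ge1}$ in $C(X)$ and continuous functions $\psi_k:\R^{k-1}\to\R$ such that, with $M=b+\dv\phi'$:
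\begin{enumerate}
\item $\phi'$ has positive coordinates, $M>1$, $\|\tilde\phi-\phi\|<\eta$, and $\|y_k'-y_k\|<\eta$ for $k\le L$.
\item $y'_k(x)=\psi_k(y'_1(x),\ldots,y'_{k-1}(x))$ whenever $k>M(x)$.
\item If $M(x)=M(x')$ and $y'_k(x)=y'_k(x')$ for all $k\le M(x)$, then $\rho(x,x')<\eta$ and $\tilde\phi(x)=\tilde\phi(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite cover $\mathcal U$ by non-empty open sets of diameter less than $\eta$, on each of which $\phi,y_1,\ldots,y_L$ oscillate by less than $\eta/2$, such that $\int(2\ord(\mathcal U,x)+1)\,d\mu(x)<b$ for all $\mu\in\Prob(X,T)$. Let $\xi=(\xi_U)_{U\in\mathcal U}$ be a partition of unity with closed supports $\supp\xi_U\subseteq U$. The function $m=2\sum_U\mathbf 1_{\supp\xi_U}-1$ is upper semicontinuous and $1\le m\le2\ord(\mathcal U,\cdot)+1$. Lemma \ref{lem:HB} gives a positive flow $\phi'$ with $m<M$.

Pick points $x_U\in U$ and real numbers $v_{U,k}$, algebraically independent over $\mathbb Q$, with $|v_{U,k}-y_k(x_U)|<\eta/2$. Put
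\[
\tilde\phi=\sum_U\xi_U\,\phi(x_U),\qquad y_k'=\sum_U\xi_U\,v_{U,k}.
\]
Then (1) holds.

For an integer $\ell\ge0$ let $X_\ell$ be the closed set of points where at most $(\ell+1)/2$ of the $\xi_U$ are non-zero. It contains $\{m\le\ell\}$. Any $\ell+1$ or fewer of the vectors $(v_{U,1},\ldots,v_{U,\ell})$ are affinely independent. Hence two points of $X_\ell$ at which $y_1',\ldots,y_\ell'$ agree have the same image under $\xi$. Taking $\ell=\lfloor M(x)\rfloor$ gives (3). Taking $\ell=k-1$, we see that on the compact set $X_{k-1}$ the function $y_k'$ factors continuously through $(y_1',\ldots,y_{k-1}')$. Extend the factor to $\psi_k$ by Tietze's theorem. If $k>M(x)$ then $x\in X_{k-1}$, so (2) holds.
\end{proof}

\section{Moving linear data along a flow}\label{sec:linear}

In this section we attach a linear space $V(\phi)$ of functions on $X$ to a flow $\phi$. The space $V(0)$ is $C(X,\R^n)$, an element of $V(\phi)$ has room for about $\beta+\dv\phi(x)$ numbers at the point $x$, and we can pass between these spaces without losing information. The parameters $n\in\N$, $\beta>0$ and $0<\epsilon<1$ are fixed so that
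\begin{equation}\label{eq:budget}
\beta+r(1+\epsilon)<n+1.
\end{equation}
Let $P=\{p\in[0,\infty)^{2r}:\beta+\dv p\ge0\}$. A flow $\phi$ is \emph{admissible} if $\hat\phi(X)\subseteq P$, and \emph{strictly admissible} if $\hat\phi(X)$ lies in the interior of $P$. The admissible flows form a convex set containing $0$.

Choose pairwise distinct real numbers $\alpha_{i,j},\alpha'_{i,j},\alpha''_k$, where $1\le i\le r$ and $j,k\ge1$. Let $\cR$ be the space of rational functions with basis
\[
1,t,\ldots,t^{n-1},\qquad (t-\alpha_{i,j})^{-1}\quad(1\le i\le r,\ j\ge1),
\]
with the $\ell^1$ norm in this basis. For an integer $J\ge0$ let $\cR_J$ be the finite-dimensional subspace in which only the poles with $j\le J$ are allowed. So $\cR_0\cong\R^n$. We use three families of linear functionals on $\cR$, and declare each functional to be \emph{active} on a closed set of points $p\in P$:
\begin{itemize}
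\item $\Out_{i,j}$ is the residue at $\alpha_{i,j}$. It is active if $p_i^+\le j$.
\item $\In_{i,j}$ is the value at $\alpha'_{i,j}$. It is active if $p_i^-\ge j-\epsilon$.
\item $\tau_k$ is the value at $\alpha''_k$. It is active if $k\le\beta+\dv p$.
\end{itemize}

\begin{lemma}\label{lem:dual}
For each of these functionals $\lambda$ there is a continuous $\cR$-valued function $g_\lambda$, defined on the set where $\lambda$ is active, such that $\lambda(g_\lambda(p))=1$ and $\lambda'(g_\lambda(p))=0$ for every other functional $\lambda'$ active at $p$.
\end{lemma}
\begin{proof}
Fix $p\in P$, and let $O$ be the set of points $\alpha_{i,j}$ for which $\Out_{i,j}$ is inactive at $p$. It is finite and $|O|\ge\sum_i(p_i^+-1)$. The number of active functionals of the other two families is at most
\[
\sum_i(p_i^-+\epsilon)+\beta+\dv p\le|O|+\beta+r(1+\epsilon).
\]
By \eqref{eq:budget} this number is at most $|O|+n$. The common kernel of the active residues consists of the functions $q(t)/\prod_{\alpha\in O}(t-\alpha)$ with $q$ a polynomial of degree less than $|O|+n$. By Lagrange interpolation, the remaining active functionals can be given arbitrary values on this kernel. This yields a vector with the required properties at $p$ when $\lambda$ is $\In_{i,j}$ or $\tau_k$. When $\lambda=\Out_{i,j}$, subtract a suitable element of the kernel from $(t-\alpha_{i,j})^{-1}$.

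There is a neighborhood of $p$ in which every active functional is already active at $p$, so the same vector works there. The conditions are affine, and we glue the local choices by a locally finite partition of unity.
\end{proof}

If $p\in[0,J]^{2r}$, then $\Out_{i,j}$ is active for all $j>J$. Hence $g_\lambda(p)\in\cR_J$ unless $\lambda$ is one of these residues. Below, $g_\lambda$ is always multiplied by a continuous function that vanishes where $\lambda$ is inactive. We extend such a product by zero, and it is then continuous on $P$.

Fix continuous functions $\kappa,\sigma:\R\to[0,1]$ with $\kappa^2+\sigma^2=1$, $\sigma=0$ on $(-\infty,-\epsilon]$ and $\kappa=0$ on $[0,\infty)$. For an admissible flow $\phi$ and $\zeta\in C(X,\cR)$ put
\[
B^\phi_{i,j}\zeta(x)=\kappa(\phi_i(x)-j)\,\Out_{i,j}(\zeta(x))+\sigma(\phi_i(x)-j)\,\In_{i,j}(\zeta(s_ix)).
\]
If the first coefficient is non-zero then $\Out_{i,j}$ is active at $\hat\phi(x)$. If the second is non-zero then $\In_{i,j}$ is active at $\hat\phi(s_ix)$. Define
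\[
V(\phi)=\{\zeta\in C(X,\cR):B^\phi_{i,j}\zeta=0\text{ for all }i,j\}.
\]
If all coordinates of $\phi$ are at most $J$, then every $\zeta\in V(\phi)$ takes values in $\cR_J$. Also $V(0)=C(X,\cR_0)$.

To store a sequence $y=(y_k)_{k\ge1}$ of continuous functions in $V(\phi)$, put
\[
w_k(p)=\min\Big\{1,\max\Big\{0,\frac{\beta+\dv p-k}{\epsilon}\Big\}\Big\},\qquad
\Load(\phi,y)=\sum_{k\ge1}w_k(\hat\phi)\,y_k\,g_{\tau_k}(\hat\phi).
\]
If $\phi\le J$, only the terms with $k\le\beta+rJ$ contribute. By Lemma \ref{lem:dual}, $\Load(\phi,y)\in V(\phi)$ and
\begin{equation}\label{eq:read}
\tau_k\big(\Load(\phi,y)(x)\big)=w_k(\hat\phi(x))\,y_k(x)\quad\text{if $\tau_k$ is active at }\hat\phi(x).
\end{equation}

We say that a function $f$ on $X$ \emph{separates} $x$ and $x'$ if $f^\Gamma(x)\ne f^\Gamma(x')$.

\begin{proposition}\label{prop:transport}
Let $J\in\N$. To admissible flows $\phi,\phi'\le J$ and $\zeta\in V(\phi')$ one can assign $u=K(\phi,\phi',\zeta)\in V(\phi)$, continuously in the uniform norms, so that:
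\begin{enumerate}
\item $\tau_k(u(x))=\tau_k(\zeta(x))$ whenever $\tau_k$ is active at both $\hat\phi(x)$ and $\hat\phi'(x)$.
\item If two points are separated by $\zeta$ but by neither $\phi$ nor $\phi'$, then they are separated by $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an admissible $\phi\le J$ define an operator $E_\phi$ on $C(X,\cR_J)$ as follows, where $p=\hat\phi(x)$:
\begin{align*}
E_\phi\zeta(x)=\zeta(x)-\sum_{i=1}^r\sum_{j=1}^J\Big(&\kappa(p_i^+-j)\,B^\phi_{i,j}\zeta(x)\,g_{\Out_{i,j}}(p)\\
&+\sigma(p_i^--j)\,B^\phi_{i,j}\zeta(s_i^{-1}x)\,g_{\In_{i,j}}(p)\Big).
\end{align*}
By Lemma \ref{lem:dual}, for $j\le J$ we have $B^\phi_{i,j}E_\phi\zeta=(1-\kappa^2-\sigma^2)B^\phi_{i,j}\zeta=0$, with $\kappa$ and $\sigma$ evaluated at $\phi_i-j$. For $j>J$ the operator $B^\phi_{i,j}$ vanishes on $C(X,\cR_J)$. So $E_\phi$ is a projection onto $V(\phi)$. By the same lemma it does not change $\tau_k(\zeta(x))$ when $\tau_k$ is active at $\hat\phi(x)$.

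Let $\gamma_0,\ldots,\gamma_{2r}$ list the identity and the elements $s_i^{\pm1}$. The formula above has the form
\[
E_\phi\zeta(x)=\sum_{\ell=0}^{2r}A_\ell(\hat\phi(x))\,\zeta(\gamma_\ell x),
\]
where the $A_\ell$ are continuous functions from the compact set $P\cap[0,J]^{2r}$ to the linear operators on $\cR_J$. Choose $N$ so that $\sum_\ell\|A_\ell(p)-A_\ell(p')\|\le\frac12$ whenever $\|p-p'\|_\infty\le J/N$. Put $\phi^{(m)}=\phi+\frac mN(\phi'-\phi)$ and
\[
K(\phi,\phi',\zeta)=E_{\phi^{(0)}}E_{\phi^{(1)}}\cdots E_{\phi^{(N-1)}}\zeta .
\]
This is continuous. It satisfies (1) because the set on which $\tau_k$ is active is convex.

For (2), let $x,x'$ be separated by neither $\phi$ nor $\phi'$, and write
\[
\Delta(v)=\sup_{\gamma\in\Gamma}\|v(\gamma x)-v(\gamma x')\|,\qquad v\in C(X,\cR_J).
\]
Each coefficient $A_\ell(\hat\phi^{(m)})$ takes the same value at $\gamma x$ and at $\gamma x'$. So for $v\in V(\phi^{(m+1)})$,
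\[
\Delta(E_{\phi^{(m)}}v-v)=\Delta\big((E_{\phi^{(m)}}-E_{\phi^{(m+1)}})v\big)\le\tfrac12\Delta(v).
\]
Applying this $N$ times gives $\Delta(u)\ge2^{-N}\Delta(\zeta)$.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

In this section we prove Theorem \ref{thm:main}. Let $d>2D+3r$ and $n=d-2r$. Then $2D+1+r<n+1$, so we can fix $\beta$ and $\epsilon$ satisfying both \eqref{eq:budget} and $\beta-\epsilon>2D+1$.

Call a function on $X$ an \emph{$\eta$-embedding} if it separates all pairs $x,x'$ with $\rho(x,x')\ge\eta$. By compactness, the $\eta$-embeddings form an open subset of $C(X,\R^d)$.

Let $\cF$ be the set of triples $(\phi,\chi,\zeta)$ in which $\phi$ is an admissible flow, $\chi\in C(X,\R^r)$ and $\zeta\in V(\phi)$. We view a triple as a function on $X$ and give $\cF$ the uniform metric. A triple is \emph{standard} if it has the form $(\phi,0,\Load(\phi,y))$ with $\phi$ strictly admissible. A map $\Phi$ from an open subset of $\cF$ to $\cF$ or to $C(X,\R^d)$ is \emph{faithful} if it is continuous and $\Phi(f)$ always separates every pair that $f$ separates.

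The next lemma improves a standard triple. The new flow is placed in the empty second block. The first block is then free for the next step, because the old flow can be recomputed from the new data.

\begin{lemma}\label{lem:step}
Let $f\in\cF$ be standard and let $\eta>0$. There are a standard $\eta$-embedding $f'$ and a faithful map $\Psi$ from a neighborhood of $f'$ to $\cF$ such that $\|\Psi(f')-f\|<\eta$.
\end{lemma}
\begin{proof}
Write $f=(\phi,0,\Load(\phi,y))$. Apply Lemma \ref{lem:genpos} with $b=\beta-\epsilon$, with $L$ large, and with a sufficiently small number in $(0,\eta)$ in place of $\eta$. We may then assume that $\tilde\phi$ is strictly admissible and that
\begin{equation}\label{eq:close}
\|(\tilde\phi,0,\Load(\tilde\phi,y'))-f\|<\eta/2 .
\end{equation}
The flow $\phi'$ is strictly admissible, so $f'=(\phi',0,\zeta')$ with $\zeta'=\Load(\phi',y')$ is standard. Fix an integer $J$ larger than all values of the coordinates of $\tilde\phi$ and $\phi'$.

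We have $w_k(\hat\phi'(x))=1$ exactly when $k\le M(x)$. By \eqref{eq:read}, the pair $(\dv\phi'(x),\zeta'(x))$ therefore determines $M(x)$ and all $y_k'(x)$ with $k\le M(x)$. By Lemma \ref{lem:genpos}(3), $f'$ is an $\eta$-embedding. By the same statement, compactness and Tietze's theorem, $\tilde\phi=\theta(\dv\phi',\zeta')$ for some continuous $\theta:\R\times\cR_J\to\R^r$.

For $h=(a',\chi,\zeta)\in\cF$ close to $f'$ put
\[
a=\theta(\dv a',\zeta)+\chi,\qquad u=K(a,a',\zeta).
\]
The flow $a$ is close to $\tilde\phi$. So in a small neighborhood of $f'$ both $a$ and $a'$ are admissible and at most $J$, and $u$ is defined. Define functions $z_k$ recursively by
\begin{equation}\label{eq:rec}
z_k=w_k(\hat a')\,\tau_k(u)+\big(1-w_k(\hat a')^2\big)\,\psi_k(z_1,\ldots,z_{k-1}).
\end{equation}
For a number $\delta>0$ to be chosen below, let
\[
\Psi(h)=\big(a,\ \delta a',\ \delta u+\Load(a,z)\big).
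\]
This is a continuous map into $\cF$.

To see that $\Psi$ is faithful, suppose that $\Psi(h)$ does not separate $x$ and $x'$. Then neither $a$ nor $a'$ separates them. Fix $\gamma\in\Gamma$. The indices $k$ with $w_k(\hat a(\gamma x))>0$ form an initial segment of $\N$. For such $k$, by \eqref{eq:read} and \eqref{eq:rec}, the value of $\tau_k$ on the third entry of $\Psi(h)$, at $\gamma x$ or at $\gamma x'$, is
\[
\big(\delta+w_k(\hat a)w_k(\hat a')\big)\tau_k(u)+w_k(\hat a)\big(1-w_k(\hat a')^2\big)\psi_k(z_1,\ldots,z_{k-1}).
\]
The coefficient of $\tau_k(u)$ is positive. By induction along this segment, $\tau_k(u)$ and $z_k$ take the same values at $\gamma x$ and at $\gamma x'$. Hence so does $\Load(a,z)$, and hence so does $u$. Thus $u$ does not separate $x$ and $x'$. By Proposition \ref{prop:transport}(2) neither does $\zeta$, and then neither does $\chi=a-\theta(\dv a',\zeta)$.

It remains to compute $\Psi(f')$. For $h=f'$ we have $a=\tilde\phi$ and $a'=\phi'$. We show by induction on $k$ that $z_k=y_k'$ at every point where $w_k(\hat a)>0$. If $w_k(\hat a')>0$ at such a point, then $\tau_k$ is active for both flows, so $\tau_k(u)=w_k(\hat a')y_k'$ by Proposition \ref{prop:transport}(1) and \eqref{eq:read}. If $w_k(\hat a')<1$, then $k>M$, so $\psi_k(z_1,\ldots,z_{k-1})=y_k'$ by the induction hypothesis and Lemma \ref{lem:genpos}(2). In all cases \eqref{eq:rec} gives $z_k=y_k'$. Therefore
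\[
\Psi(f')=\big(\tilde\phi,\ \delta\phi',\ \delta u+\Load(\tilde\phi,y')\big).
\]
Since $u$ does not depend on $\delta$, \eqref{eq:close} shows that this is within $\eta$ of $f$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $g\in C(X,\R^d)$ \emph{good} if $g=\Phi(f)$ for some standard $f$ and some faithful map $\Phi$ from a neighborhood of $f$ to $C(X,\R^d)$. Good functions exist. Indeed, identify $\R^d$ with $\R^r\times\R^r\times\cR_0$. By Proposition \ref{prop:transport}, the map
\[
(\phi,\chi,\zeta)\mapsto(\phi,\chi,K(0,\phi,\zeta))
\]
is faithful near the standard triple $((1,\ldots,1),0,0)$.

Let $g=\Phi(f)$ be good, and take $f'$ and $\Psi$ from Lemma \ref{lem:step} with $\eta$ small. Then $\Psi(f')$ lies in the domain of $\Phi$, and $\Phi\circ\Psi$ is faithful near $f'$. So $\Phi(\Psi(f'))$ is a good $\eta$-embedding, and it tends to $g$ as $\eta\to0$.

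Let $\mathcal C$ be the closure of the set of good functions in $C(X,\R^d)$. It is a non-empty complete metric space. We have shown that for each $m\in\N$ the $\frac1m$-embeddings form a dense open subset of $\mathcal C$. By the Baire category theorem some $g\in\mathcal C$ separates all pairs of distinct points. An affine rescaling of $g$ takes values in $[0,1]^d$ and gives the embedding.
\end{proof}

The Baire argument could not have been run in the whole function space:

\begin{proposition}\label{prop:notgeneric}
Let $\Gamma$ be non-amenable and let $d\in\N$. There are a $\Gamma$-dynamical system with $\dim(X,T)=0$ and a non-empty open set of $f\in C(X,[0,1]^d)$ for which $f^\Gamma$ is not injective.
\end{proposition}
\begin{proof}
Let $Y$ be a non-empty $\Gamma$-system with no invariant measure, and let $X$ consist of $Y\times([0,1]^d)^\Gamma$ and one isolated fixed point. The only invariant measure sits at that point, so $\dim(X,T)=0$. Take $f_0$ with $f_0^\Gamma(y,z)=z$, and let $\|f-f_0\|_\infty<\frac12$. For each $y\in Y$ the map $z\mapsto z-f^\Gamma(y,z)+\frac12$ sends $([0,1]^d)^\Gamma$ to itself, so it has a fixed point by Schauder's theorem. At this fixed point $f^\Gamma(y,z)$ is the constant $\frac12$. As $Y$ has more than one point, $f^\Gamma$ is not injective.
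\end{proof}

\section{An index for symmetric pairs}\label{sec:index}

In this section we collect the topological facts behind Theorem \ref{thm:lower}. They are of a familiar kind, and we prove them in the form we need.

A \emph{symmetric pair} in $\R^m$ consists of open sets $S\subseteq U\subseteq\R^m$, both invariant under $\iota(x)=-x$, with $0\in U\setminus S$. Let $G=\{1,\iota\}$. We use Borel equivariant homology and cohomology with coefficients in $\Z/2$, so that $H_G^*(\{0\})=(\Z/2)[t]$. Let $h(U,S)$ be the least $j$ for which $H^G_j(\{0\})\to H_j^G(U,S)$ is non-zero. Equivalently, it is the least $j$ for which some class in $H^j_G(U,S)$ restricts to $t^j$ at $0$.

An odd continuous map of pairs $(U,S)\to(U',S')$ gives $h(U,S)\le h(U',S')$. By the Thom isomorphism, $H_G^*(\R^m,\R^m\setminus\{0\})$ vanishes below degree $m$, and the Thom class restricts to $t^m$. Hence $h(\R^m,\R^m\setminus\{0\})=m$. In particular $h$ is always finite.

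\begin{lemma}\label{lem:cup}
Let $(U,S)$ and $(U,S')$ be symmetric pairs in $\R^m$ such that $C=U\setminus(S\cup S')$ is compact. Then $h(U,S)+h(U,S')\ge m$.
\end{lemma}
\begin{proof}
Let $j=h(U,S)+h(U,S')$. The cup product gives a class in $H_G^j(U,S\cup S')$ that restricts to $t^j$. By excision this group equals $H_G^j(\R^m,\R^m\setminus C)$. Restricting further gives a non-zero class in $H_G^j(\R^m,\R^m\setminus B)$, where $B\supseteq C$ is a closed ball centered at $0$. So $j\ge m$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $(U_1,S_1),\ldots,(U_\ell,S_\ell)$ be symmetric pairs. Suppose that an odd continuous map $\prod_iU_i\to\R^c$ has no zero $(\xi_1,\ldots,\xi_\ell)$ with $\xi_i\in S_i$ for some $i$. Then $\sum_ih(U_i,S_i)\le c$.
\end{lemma}
\begin{proof}
The map sends the product of the pairs to $(\R^c,\R^c\setminus\{0\})$. So it suffices to prove that
\[
h\big(U\times U',(S\times U')\cup(U\times S')\big)\ge h(U,S)+h(U',S').
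\]
Put $\nu=1+\iota$, and let $o$ be the $0$-simplex at the origin. The homology $H_*^G(U,S)$ is computed by the complex spanned by the elements $c\otimes e_i$, where $c$ is a singular chain of $(U,S)$ and $e_i$ has degree $i\ge0$. Its differential is $c\otimes e_i\mapsto\partial c\otimes e_i+\nu c\otimes e_{i-1}$, with $e_{-1}=0$. The image of $H_i^G(\{0\})$ is spanned by $o\otimes e_i$. Thus $h(U,S)\ge j$ if and only if there are chains $c_0,\ldots,c_j$ of $(U,S)$, with $c_i$ of degree $i$, such that
\[
\partial c_{i+1}=z_i\quad(0\le i<j),\qquad\text{where } z_0=o+\nu c_0\text{ and }z_i=\nu c_i\text{ for }i\ge1 .
\]
All of $z_0,\ldots,z_j$ are then invariant cycles. Given such chains, and similar chains $c_0',\ldots,c'_{j'}$ of $(U',S')$, put $c_0''=c_0\times z_0'+o\times c_0'$ and
\[
c''_i=c_i\times z_0'\quad(1\le i\le j),\qquad c''_{j+i}=z_j\times c_i'\quad(1\le i\le j').
\]
Then $z_i''=z_i\times z_0'$ for $0\le i\le j$ and $z''_{j+i}=z_j\times z_i'$ for $0\le i\le j'$. Hence $\partial c''_{i+1}=z_i''$ for $0\le i<j+j'$, as required.
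\end{proof}

\section{Non-embeddable actions of free groups}\label{sec:free}

In this section we prove Theorem \ref{thm:lower} and Corollary \ref{cor:infinite}. Let $\Gamma=F_r$, with free generators $s_1,\ldots,s_r$ and identity $1$. Its Cayley tree has an oriented edge of \emph{type} $i$ from $v$ to $s_iv$. Right translations are automorphisms of this tree, and we use the shift $(\gamma x)_v=x_{v\gamma}$. For a function $\omega$ on the edges, $\dv\omega(v)$ is the sum of $\omega$ over the $r$ edges leaving $v$ minus its sum over the $r$ edges entering $v$. All norms in this section are maximum norms.

A bound on the dimension gave us a real flow. The following lemma shows that an embedding gives an integer one.

\begin{lemma}\label{lem:integer}
Let $R\in\N$ and $\delta>0$. Let $a(v)\ge0$ be integers, and let $Q=\prod_{v\in\Gamma}[-1,1]^{a(v)}$. For each $v$ let $\Phi_v:Q\to\R^d$ be an odd continuous map depending only on the coordinates in the ball $B_v$ of radius $R$ about $v$. Suppose that whenever $x\in Q$ and $\|x_v\|=1$, there is $u\in B_v$ with $\|\Phi_u(x)\|>\delta$. Then there is an integer-valued function $\omega$ on the edges with
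\[
a(v)-\dv\omega(v)\le d\quad\text{for all }v\in\Gamma .
\]
Its value on an edge is determined, by a translation-invariant rule, by $R$, $\delta$ and the data $a(u),\Phi_u$ for $u$ within distance $3R$ of that edge.
\end{lemma}
\begin{proof}
For a finite set $B$ write $a(B)=\sum_{v\in B}a(v)$ and $Q(B)=\prod_{v\in B}[-1,1]^{a(v)}$. For adjacent vertices $v,w$ let $H_{vw}$ be the set of vertices closer to $v$ than to $w$, and let $B_{vw}=B_v\cap B_w$. If $u\in H_{vw}$, then $\Phi_u$ depends only on the coordinates in $H_{vw}\cup B_{vw}$. For $\xi\in Q(B_{vw})$ put
\[
N_{vw}(\xi)=\min_{\substack{x\in Q\\ x|_{B_{vw}}=\xi}}\ \max_{\substack{u\in H_{vw}\\ \dist(u,v)\le2R}}2^{-\dist(u,v)}\|\Phi_u(x)\| .
\]
This function is continuous and even, and it vanishes at $0$. Let $\delta'=2^{-2R}\delta$.

Suppose that $N_{vw}(\xi)$ and $N_{wv}(\xi)$ are both at most $\delta'$. Use a minimizer for the first on $H_{vw}$ and a minimizer for the second on $H_{wv}$. This gives an extension $x$ of $\xi$ with $\|\Phi_u(x)\|\le\delta$ for all $u$ within distance $R$ of $B_{vw}$. By hypothesis, $\xi$ is then an interior point of $Q(B_{vw})$. It follows that
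\[
U_{vw}=\{\xi:N_{vw}(\xi)<\delta',\ N_{wv}(\xi)<\delta'\},\qquad S_{vw}=\{\xi\in U_{vw}:N_{vw}(\xi)>\delta'/2\}
\]
form a symmetric pair, and that $U_{vw}\setminus(S_{vw}\cup S_{wv})$ is compact. Put $h_{vw}=h(U_{vw},S_{vw})$. By Lemma \ref{lem:cup},
\begin{equation}\label{eq:edge}
h_{vw}+h_{wv}\ge a(B_{vw}).
\end{equation}

Now fix $v$, and let $w$ range over its neighbors. The sets $B_{vw}$ cover $B_v$. So the tuples $(\xi_w)$ that are the restrictions of a single vector indexed by $B_v$ form a linear subspace of codimension $\sum_wa(B_{vw})-a(B_v)$. Consider the following odd map on $\prod_wU_{vw}$. Its first component is the quotient map by this subspace. Its second component is $\Phi_v$, with each coordinate in $B_v$ read from one designated $\xi_w$.

A zero $(\xi_w)$ of this map comes from a point of $Q(B_v)$ at which $\Phi_v$ vanishes. Extend this point to $x\in Q$ by using, on each branch $H_{wv}$, a minimizer for $N_{wv}(\xi_w)$. This is consistent, because $B_v\cap H_{wv}\subseteq B_{vw}$. For $u\in H_{wv}$ with $\dist(u,v)\le 2R$ we have $\dist(u,v)=\dist(u,w)+1$, so
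\[
2^{-\dist(u,v)}\|\Phi_u(x)\|\le\tfrac12N_{wv}(\xi_w)<\delta'/2 .
\]
As $\Phi_v(x)=0$, we conclude that $N_{vw}(\xi_w)<\delta'/2$ for every $w$. So no $\xi_w$ lies in $S_{vw}$, and Lemma \ref{lem:product} gives
\begin{equation}\label{eq:vertex}
\sum_wh_{vw}\le\sum_wa(B_{vw})-a(B_v)+d .
\end{equation}

Put $\omega_{vw}=a(B_{vw}\cap H_{vw})-h_{vw}$. By \eqref{eq:edge}, $\omega_{vw}+\omega_{wv}\le0$. The sets $B_{vw}\cap H_{wv}$ partition $B_v\setminus\{v\}$, so \eqref{eq:vertex} says that $\sum_w\omega_{vw}\ge a(v)-d$. Give the oriented edge from $v$ to $w$ the value $\omega_{vw}$. Then $\dv\omega(v)\ge\sum_w\omega_{vw}\ge a(v)-d$. The last assertion is clear from the construction.
\end{proof}

We now describe the example. Let $\Lambda=\prod_{q\ge1}\{0,1,\ldots,q\}$. Let $Z$ be the space of labelings $\lambda=(\lambda^{(q)})_{q\ge1}$ of the edges by elements of $\Lambda$ such that, at every vertex $v$,
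\begin{equation}\label{eq:legal}
\dv\lambda^{(q)}(v)\ge-r\quad\text{for all }q .
\end{equation}
Call $v$ a \emph{source} of $\lambda$ if $\dv\lambda^{(q)}(v)\ge q$ for all $q$. Put
\[
X_0=\{(\lambda,x)\in Z\times([-1,1]^r)^\Gamma:\ x_v=0\text{ unless $v$ is a source of }\lambda\}.
\]
This set is compact and invariant.

For $u\in[-1,1]^2$ let $(\ell_1,\ell_2,\ell_3)=(u_1,u_2,-u_1-u_2)$, and let $\pi(u)\in\R^3$ have coordinates $\max\{0,\ell_i-\max_{j\ne i}\ell_j\}$. The image $Y$ of $\pi$ is a tripod. If $\pi(u)=\pi(-u)$ then $u=0$. Indeed, no $\ell_i$ is both the strict maximum and the strict minimum, so $\pi(u)=\pi(-u)=0$, and this forces $\ell_1=\ell_2=\ell_3$. Our system is
\[
X=X_0\times(Y^k)^\Gamma
\]
with the shift action $T$.

\begin{lemma}\label{lem:dimk}
$\dim(X,T)=k$.
\end{lemma}
\begin{proof}
The set of fixed points contains a $k$-dimensional cube, so $\dim(X,T)\ge k$.

The function $r+\dv\lambda^{(q)}(1)$ is non-negative and has integral $r$ for any invariant measure. So the probability that $1$ is a source is at most $r/(r+q)$ for every $q$. Hence every invariant measure on $X_0$ is supported on the zero-dimensional compact set $Z\times\{0\}$. There are arbitrarily fine open covers $\mathcal U_0$ of $X_0$ whose order is zero on that set.

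Let $E\subset\Gamma$ be finite. By cutting $Y$ at different points, choose for $v\in E$ arbitrarily fine open covers $\mathcal V_v$ of $Y$ with $\sum_{v\in E}\ord(\mathcal V_v,y)\le1$ for all $y\in Y$. Pull back $\mathcal U_0$ to $X$, and pull back each $\mathcal V_v$ by the $k$ tripod coordinates $y_{v,1},\ldots,y_{v,k}$ at $v$. Finitely many open covers have a common open refinement whose order at each point is at most the sum of their orders \cite[Lemma 2.4]{Mey}. By invariance, the integral of the order of this refinement is at most
\[
\sum_{j=1}^k\sum_{v\in E}\int\ord(\mathcal V_v,y_{1,j})\,d\mu\le k
\]
for every $\mu\in\Prob(X,T)$. These covers of $X$ can be made arbitrarily fine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $f\in C(X,\R^d)$ and that $f^\Gamma$ is injective. By Lemma \ref{lem:dimk} it suffices to show that $d\ge2k+r$.

We first reduce to finitely many labels. Extend $f$ continuously to $Z\times([-1,1]^r\times Y^k)^\Gamma$. For $\lambda\in Z$ and $\xi=(u,x)\in([-1,1]^{2k}\times[-1,1]^r)^\Gamma$ put
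\[
\Phi(\lambda,\xi)=f(\lambda,x,\pi(u))-f(\lambda,-x,\pi(-u)),\qquad\Phi_v(\lambda,\xi)=\Phi(v\lambda,v\xi),
\]
where $\pi$ is applied to each pair of coordinates. These maps are odd in $\xi$. For $m\in\N$ let $a_m(\lambda,v)$ be $2k+r$ if $\dv\lambda^{(q)}(v)\ge q$ for all $q\le m$, and $2k$ otherwise. Let $W_m$ be the set of $(\lambda,\xi)$ such that $\xi_v\in[-1,1]^{a_m(\lambda,v)}\times\{0\}$ for all $v$. The compact sets
\[
\{(\lambda,\xi)\in W_m:\ \|\xi_1\|=1,\ \|\Phi_v(\lambda,\xi)\|\le1/m\text{ whenever }\dist(v,1)\le m\}
\]
decrease with $m$. Their intersection is empty, because $f^\Gamma$ is injective on $X$. So one of them is empty, say for $m=m_0$.

Replace $f$ by a continuous function within $1/(4m_0)$ of it that depends on finitely many vertices and edges, and only on the components $\lambda^{(q)}$ with $q\le m$, for some $m\ge m_0$. From now on labels lie in the finite set $\Lambda_m=\prod_{q\le m}\{0,\ldots,q\}$, and a labeling is \emph{legal} at $v$ if \eqref{eq:legal} holds there. For every everywhere legal $\lambda$, Lemma \ref{lem:integer} applies with $a=a_m(\lambda,\cdot)$, with $\delta=1/(2m_0)$ and with one large $R$. We get integer functions $\omega_\lambda$ on the edges such that
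\begin{equation}\label{eq:intflow}
a_m(\lambda,v)-\dv\omega_\lambda(v)\le d .
\end{equation}
The value $\omega_\lambda(e)$ depends, in a translation-invariant way, only on the labels within a fixed distance of $e$.

Next we remove the dependence on the labels of other edges. For a type $i$ and $c\in\Lambda_m$, consider the following game between two players, Tail and Head. An edge $e$ of type $i$, from $v$ to $w$, carries the label $c$. In round $j=0,1,\ldots$, Tail labels the unlabeled edges at all vertices of $H_{vw}$ at distance $j$ from $v$, so that the labeling is legal at these vertices. Then Head does the same at the vertices of $H_{wv}$ at distance $j$ from $w$. A move always exists, since at each such vertex one can repeat the single label already present. After a fixed number of rounds $\omega_\lambda(e)$ is determined. This is a finite game of perfect information. So there is an integer $V_i(c)$ such that Tail can force $\omega_\lambda(e)\ge V_i(c)$ and Head can force $\omega_\lambda(e)\le V_i(c)$.

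Give the edges of type $i$ entering and leaving the vertex $1$ labels $c_i^-$ and $c_i^+$, in any way that is legal at $1$. Extend the labeling outward, sphere by sphere. On the branch behind an entering edge follow Tail's strategy for that edge, and on the branch behind a leaving edge follow Head's. The move of round $j$ on a branch concerns vertices at distance $j+1$ from $1$. The opponent's moves in rounds $0,\ldots,j$ of the same game concern vertices at distance at most $j$ from $1$, so they have already been made, and they are legal. Thus all $2r$ strategies can be followed at once. For the resulting $\lambda$, \eqref{eq:intflow} gives
\begin{equation}\label{eq:value}
d\ge a_m(\lambda,1)+\sum_{i=1}^r\big(V_i(c_i^-)-V_i(c_i^+)\big).
\end{equation}

Let $c^*=(1,2,\ldots,m)\in\Lambda_m$. Suppose first that $V_i(c^*)\le V_i(0)$ for some $i$. Take $c_i^+=c^*$ and all other labels at $1$ equal to $0$. Then $a_m(\lambda,1)=2k+r$, and the sum in \eqref{eq:value} is non-negative.

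Otherwise $V_i(c^*)>V_i(0)$ for every $i$. Walk from $0$ to $c^*$ by raising one component by $1$ at a time. For each $i$, some step of this walk raises the integer $V_i$. Let $c_i^+$ be the label before that step and $c_i^-$ the label after it. This choice satisfies \eqref{eq:legal} at $1$. Now $a_m(\lambda,1)\ge2k$, and the sum in \eqref{eq:value} is at least $r$. In both cases $d\ge2k+r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Let $X^{(r)}$ be the system of Theorem \ref{thm:lower} with $k=0$, and let $F_\infty$ act on it through a surjection onto $F_r$. Let $X$ be the one-point compactification of the disjoint union of the $X^{(r)}$. Every open cover of $X$ is refined by a cover consisting of one invariant clopen neighborhood of infinity and of sufficiently fine covers of the finitely many remaining $X^{(r)}$. Hence $\dim(X,T)=0$. If $f\in C(X,\R^d)$ separated all pairs of distinct points, then so would its restriction to $X^{(d+1)}$, contrary to Theorem \ref{thm:lower}.
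\end{proof}

\end{document}
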